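\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{keywords}{Keywords}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title{Direct image for multiplicative $K$-theory and abstract central extensions of loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Pi$ be a countable group of orientation preserving diffeomorphisms of the circle. The Kac-Moody extension of a loop group is shown to be universal among the $\Pi$-invariant central extensions of the \emph{abstract} group if and only if $\Pi$ preserves no probability measure. This decides when the direct image in multiplicative $K$-theory is a complete invariant of foliated bundles on flat circle fibrations over surfaces.

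The positive half holds on any closed manifold $M$ with a suitably paradoxical action. It implies that every invariant homomorphism on $K_q(\mathcal C^\infty(M))$, continuous or not, is given on symbols by a function of the form $f_1\,df_2\wedge\dots\wedge df_q$ modulo exact forms.
\begin{keywords} multiplicative $K$-theory, flat fibrations, Chern-Simons transgression, loop groups, Schur multiplier.
\end{keywords}
\noindent\textbf{AMS-classification:} Primary: 19C09, 22E67, secondary: 19D55, 37E10, 57R32.
\end{abstract}

\section{Introduction:}
In the series \cite{B1,B2,B3}, Berthomieu builds direct images along proper submersions for relative and multiplicative $K$-theories, and compares them in double fibrations. Multiplicative $K$-theory was designed by Karoubi \cite{Karoubi} to receive the secondary invariants of flat and of foliated bundles. The present work asks whether these invariants and their direct images are the only ones.

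For flat bundles they are not, even over a surface. The Schur multiplier of a semisimple Lie group made discrete is uncountable, and contains classes which are detected by derivations of $\CC$ but by no differential form \cite{Milnor,SahWagoner}. For foliated bundles the answer turns out to depend on the transverse dynamics.

The first case involving a direct image is a double fibration $X\to S\to\{\mathrm{pt}\}$. Here $S$ is a closed oriented surface, and $X$ is a flat circle fibration with holonomy in a countable group $\Pi\subset\mathrm{Diff}_+(S^1)$. Let $G$ be compact, simple and simply connected. A $G$-bundle on $X$ which is flat along the horizontal leaves is a homomorphism $\pi_1S\to LG\rtimes\Pi$. The bordism group of such data is
\[H_2(LG\rtimes\Pi)=H_2(\Pi)\oplus H_2(LG)_\Pi,\]
where the groups are discrete and the subscript denotes coinvariants. The two step direct image of the secondary class is the Chern-Simons number. On the last summand, it is the homomorphism to $\RR/\ZZ$ which classifies the Kac-Moody extension, and this is the description used below. The main result (theorem \ref{circle}) is that
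\[H_2(LG)_\Pi\longrightarrow\RR/\ZZ\ \text{ is bijective}\iff\Pi\text{ preserves no probability measure.}\]
For instance, a central extension of the abstract group $LG$ which is invariant under one non-elementary Fuchsian group is necessarily induced from the Kac-Moody extension. Invariance under all rotations is not enough. The positive half is proved in any dimension and for any semisimple group (theorem \ref{main}). It yields a uniqueness statement for the direct image of symbols in all degrees of algebraic $K$-theory (theorem \ref{symbols}).

Universality of these extensions is classical among Lie algebras and among Lie groups \cite{Kassel,PS,MN}. Theorem \ref{symbols} says that formulae of the type found by Helton and Howe \cite{HH}, and by Kaad \cite{Kaad} for the character of \cite{CK}, are forced by invariance alone. Two earlier results are close in spirit. Corti\~nas and Thom \cite{CT} compute algebraic $K$-theory in terms of topological $K$-theory and cyclic homology after stabilisation by operator ideals; here the rank stays finite and the dynamics replaces the stabilisation. Connes \cite{Connes} showed that a nonzero Godbillon-Vey class excludes absolutely continuous invariant transverse measures.

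Section \ref{gauge} sets up the transgression form. Section \ref{tree} sums infinitely many homologies, indexed by a tree, into a single one; this descends from Mather's infinite repetition \cite{Mather} and from Tsuboi's self-similar constructions \cite{Tsuboi}. The core of the paper is section \ref{reduction}, where the tree is produced by a Newton scheme of Moser's type \cite{Moser}. Each step is Kassel's Lie algebra computation, carried out approximately in the group with boundedly many symbols in use at a time. Such a computation can be rearranged into a tree of logarithmic depth, as in \cite{Brent}. The local results are glued in section \ref{global}. Section \ref{amenable} gives the obstruction, by a rank argument in the manner of \cite{Mumford}, and section \ref{appl} contains the applications.

\section{Gauge groups:}\label{gauge}
From now on, $M$ is a closed manifold of dimension $n\geq1$, $\g$ is a nonzero real semisimple Lie algebra with adjoint group $G$, and $\G$ is the universal cover of the identity component of $\mathcal C^\infty(M,G)$. Homology is that of abstract groups, with integer coefficients, and $H=H_2(\G)$. A group $\Pi$ of diffeomorphisms of $M$ acts by $\psi f=f\circ\psi^{-1}$.

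An element $a=e^X$ with $X$ uniformly small is identified with a $G$-valued function. One denotes by $\|a\|_s$ the $\mathcal C^s$ norm of $X$, and puts $|a|=\|a\|_0$.

\subsection{Chains and commutators:}
Chains are normalised bar chains, with $\partial(a|b)=(a)+(b)-(ab)$. The \emph{length} of a chain is the sum of the absolute values of its coefficients. Its norms are the largest norms of its entries, and its support is the union of their supports. With $[a,b]=aba^{-1}b^{-1}$, the \emph{symbol}
\[\langle a,b\rangle=(a|b)-(b|a)-([a,b]\,|\,ba)\]
has boundary $-([a,b])$. The \emph{fan} $\sum_i(c_1\cdots c_{i-1}|c_i)$ has boundary $\sum(c_i)-(c_1\cdots c_k)$. Adding symbols and a fan, one attaches a cycle to any relation $\prod[a_i,b_i]=1$.

Write $x\sim x'$ if $x-x'$ is the boundary of a chain of bounded length, whose entries are words of bounded length in the elements under consideration. The following homologies are of this kind, since they are obtained by substitution from fixed ones in a universal group.
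\begin{itemize}
\item[(H1)] An identity between commutators in a free group gives a homology between the corresponding sums of symbols, up to a chain whose entries are products of these commutators and their inverses. Indeed free groups have no $H_2$.
\item[(H2)] A cycle of bounded length is homologous to the cycle of a relation between words in its entries (Hopf's formula).
\item[(H3)] Symbols of commuting elements are bimultiplicative.
\item[(H4)] If $a$ is a product of commutators of elements which commute with $b''$, then $\langle a,b'b''\rangle\sim\langle a,b'\rangle$. Indeed the difference is a cycle of $(F\times\ZZ)*\ZZ$, with $F$ free, and its class is that of $a$ in $H_1(F)$.
\end{itemize}
Let $(e_i)$ be a basis of $\g$.
\begin{lemma}\label{comm}
There are smooth maps $A_i(t,Z)$, defined near $0\in\RR\times\g$, with values in $\g$ and vanishing for $Z=0$, such that the following holds. If $t>0$ is small, if $Z\in\mathcal C^\infty(M,\g)$ satisfies $|Z|\leq t^2$, and if $\chi=1$ on the support of $Z$, then
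\[e^Z=\prod_i\big[e^{A_i(t,Z/t)},e^{t\chi e_i}\big].\]
\end{lemma}
\begin{proof}
The function $t^{-1}\log\prod[e^{A_i},e^{te_i}]$ is smooth and vanishes for $A=0$. Its derivative in $A$ at the origin is $\sum[A_i,e_i]$, which is onto. Apply the implicit function theorem.
\end{proof}
In particular $\G$ is perfect. The lemma provides a chain $T(e^Z)$ of bounded length, with $\partial T(e^Z)=(e^Z)$ and $|T(e^Z)|\leq Ct$. One extends $T$ linearly.
\begin{lemma}\label{split}
There is an integer $N_0$, depending only on $\g$, with the following property. A small cycle $y$ of bounded length is $\sim$ to a sum of boundedly many cycles of length at most $N_0$ and of norm at most $C|y|$, supported in a given neighbourhood of the support of $y$.
\end{lemma}
\begin{proof}
Apply (H2). If $x$ is one of the resulting symbols or a simplex of the fan, then $|\partial x|\leq C|y|^2$. Replace $x$ by the cycle $x-T(\partial x)$, using the same $t=C|y|$ throughout. The added terms cancel in the sum.
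\end{proof}

\subsection{The transgression form:}
Let $\kappa\colon\g\otimes\g\to V$ be the projection onto the $\g$-coinvariants. It is symmetric because $\g$ is semisimple. Put $\z=\Omega^1(M,V)/d\Omega^0(M,V)$. The Lie algebra cocycle $\frac12(\kappa(X,dY)-\kappa(Y,dX))$ defines a closed left invariant $\z$-valued $2$-form on $\G$. Call $P\subset\z$ the group of its periods on $\pi_2(\G)$.

Choose a path from $1$ to each $a\in\G$, and fill each $(a|b)$ by a triangle. Integration over the triangles gives a cocycle with values in $\z/P$, whose class does not depend on the choices. One obtains an equivariant homomorphism
\[r\colon H\longrightarrow\z/P,\]
which classifies the central Lie group extension of \cite{PS,MN}.

Near $1$, take the paths $e^{\sigma X}$ and the triangles $\exp(\sigma\log(a\,e^{\tau\log b}))$, with $\sigma,\tau\in[0,1]$. Before division by exact forms, the integral is a $1$-form $\gamma(a|b)$ on $M$. It is the pull-back by $(a,b)$ of a fixed form, defined near $(1,1)\in G^2$ and vanishing at this point. Thus $|\gamma(y)|\leq C|y|\,\|y\|_1$ for $y$ of bounded length.

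For a small $3$-simplex $c$, Stokes' formula shows that $\gamma(\partial c)$ is exact. The case $M=S^1$ implies that the corresponding form on $G^3$ is closed. Hence
\begin{equation}\label{exact}\gamma(\partial c)=dh(c),\end{equation}
where $h(c)$ is the pull-back of a fixed smooth function which vanishes at $(1,1,1)$. If $X$ and $Y$ take their values in one abelian subalgebra, a direct computation gives
\begin{equation}\label{abelian}\gamma\langle e^X,e^Y\rangle=\kappa(X,dY)-\tfrac12d\kappa(X,Y).\end{equation}

\subsection{Standard cycles:}\label{standard}
Choose $\xi_\alpha\in\g$ such that the $v_\alpha=\kappa(\xi_\alpha,\xi_\alpha)$ form a basis of $V$. A \emph{chart} is an open subset of $M$ identified with $(0,4)^n$. Let $\omega=\sum\omega_{\alpha j}v_\alpha\,dx_j$ have compact support in a chart, let $\chi$ be a cut-off function equal to $1$ near this support, and let $\rho$ be a power of $2$. Put
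\[s_{\rho,\chi}(\omega)=\sum_{\alpha,j}\big\langle\exp(\rho^{-1}\omega_{\alpha j}\xi_\alpha),\ \exp(\rho\chi x_j\xi_\alpha)\big\rangle .\]
This is a cycle, and $N_0$ will be taken larger than its length. By (H3), (H4) and lemma \ref{comm},
\begin{equation}\label{moves}\begin{gathered}
s_{\rho,\chi}(\omega+\omega')\sim s_{\rho,\chi}(\omega)+s_{\rho,\chi}(\omega'),\\
s_{\rho,\chi}(\omega)\sim s_{\rho/2,\chi}(\omega),\qquad s_{\rho,\chi}(\omega)\sim s_{\rho,\chi'}(\omega).
\end{gathered}\end{equation}
When its entries are small, \eqref{abelian} gives
\begin{equation}\label{homega}\gamma(s_{\rho,\chi}(\omega))=\omega-dh_\omega,\qquad h_\omega=\tfrac12\sum\omega_{\alpha j}x_jv_\alpha .\end{equation}
By additivity and a partition of unity, $r$ is therefore onto. Note also that any compactly supported function $h$ in the chart is equal to $h_\omega$ for $\omega=2h\,dx_1/x_1$.

\section{Summation along a tree:}\label{tree}
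Call an open set $U\subset M$ \emph{doubling} if two elements of $\Pi$ map $U$ onto disjoint subsets of $U$. The action is \emph{doubling} if such sets cover $M$. This holds, for example, for a non-elementary group of isometries of hyperbolic space acting on the sphere at infinity.

Let $W$ be the set of finite words $u$ in letters $1,\dots,N$, and $|u|$ the number of letters of $u$. A family of functions or of chains indexed by $W$ is \emph{rapid} if its supports lie in one compact subset of $U$, and if its $\mathcal C^s$ norms are $O(e^{-\lambda|u|})$ for all $s$ and $\lambda$. A \emph{rapid tree} consists of rapid families of $2$-cycles $z_u$ and $3$-chains $c_u$, of bounded length and in some doubling set $U$, such that
\begin{equation}\label{node}z_u=\sum_{i=1}^Nz_{ui}+\partial c_u .\end{equation}
Let $\mathcal D\subset H$ be the subgroup generated by the classes of the roots $z_\emptyset$ of all rapid trees.

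\begin{proposition}\label{sum}
The image of $\mathcal D$ in $H_\Pi$ vanishes. Moreover, let $\g=\mathfrak{sl}_3(\CC)$ and $A=\mathcal C^\infty(M,\CC)$. Then for $x\in\mathcal D$ and $y\in K_{q-2}(A)$, the product of $y$ with the image of $x$ in $K_2(A)$ vanishes in $K_q(A)_\Pi$.
\end{proposition}
\begin{proof}
Let $R\subset\prod_W\G$ be the group generated by the families $(e^{X_u})$ with $(X_u)$ rapid. It is perfect. Indeed a generator is a power of a uniformly small one, to which lemma \ref{comm} applies with $t_u=|X_u|^{1/2}$. The factors are rapid by the interpolation inequality $\|X\|_s\leq C_s|X|^{3/4}\|X\|_{4s}^{1/4}$. A finite partition of $W$ decomposes $R$ as a product of perfect groups, so it decomposes $H_2(R)$ as a direct sum.

Consider a rapid family of cycles of bounded length. Number their terms, and partition $W$ into finitely many sets on which the signs, and all coincidences and degeneracies among simplices and their faces, are constant. On each set the family defines a cycle of the corresponding factor of $R$. Let $S(z)\in H_2(R)$ be the sum of their classes. By the preceding paragraph it is unchanged when the partition is refined. Hence $S$ is well defined and additive, and it vanishes on the boundaries of rapid families of bounded length.

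Let $\tau_i$ be the endomorphism of $R$ which moves the component of index $u$ to the index $ui$, and let $\iota$ be the inclusion of the component of index $\emptyset$. Put $Z_i=S\big((z_{ui})_{u\in W}\big)$. By \eqref{node}, $S(z)=\sum Z_i$. Sorting words by their last letter, $S(z)=\iota[z_\emptyset]+\sum\tau_iZ_i$. So
\begin{equation}\label{swindle}\iota[z_\emptyset]=\sum_i(1-\tau_i)Z_i .\end{equation}

Choose elements $\psi_0,\dots,\psi_N$ of $\Pi$ which map $U$ onto pairwise disjoint subsets of $U$. Define $\phi_\emptyset=\psi_0$ and $\phi_{ui}=\psi_i\phi_u$. The sets $\phi_u(U)$ are pairwise disjoint, and $\phi_u$ acts on $\mathcal C^s$ with norm at most $C_s^{|u|+1}$. Thus $\sum\phi_uX_u$ converges in $\mathcal C^\infty$ for any rapid family. The infinite product $J(g)=\prod\phi_ug_u$ therefore defines a homomorphism $R\to\G$, with $J\tau_i=\psi_iJ$ and $J\iota=\psi_0$. Applying $J$ to \eqref{swindle} proves the first assertion.

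For the second one, let $I$ be the $A$-algebra of rapid families of complex functions. Suslin and Wodzicki \cite[Theorem C]{SW} prove that a ring satisfies excision in algebraic $K$-theory if any finitely many elements can be written $a_k=b_kcd$, where $c$ and $cd$ have the same left annihilator. This holds in $I$ with $c=d=(\varepsilon_u\chi)$, where $\chi$ is a cut-off function and $\varepsilon_u>0$ is rapid but decreases sufficiently slowly. It also holds in $\mathcal C^\infty_c(U)$. Thus $K_*(I)=K_*(A\ltimes I,I)$ is a $K_*(A)$-module, and $\iota$ and the $\tau_i$ induce $K_*(A)$-linear maps. Send \eqref{swindle} to $K_2(I)$, multiply it by $y$, and apply the ring homomorphism $J\colon I\to A$.
\end{proof}

\section{Reduction of small cycles:}\label{reduction}
Fix a chart contained in a doubling set, a closed cube $Q_\infty$ in it, and a cut-off function $\chi_\infty$ equal to $1$ near $Q_\infty$. For $\eta=4^{-k}$ with $k\geq20$, put
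\[\rho=\eta^{3/2},\qquad\eta'=4^{-\lfloor5k/4\rfloor},\qquad w_\eta(y)=y-s_{\rho,\chi_\infty}(\gamma(y)).\]
The aim is to make $w_\eta(y)$ the root of a rapid tree, for every sufficiently small cycle $y$.

\subsection{Orders of magnitude:}
In \S\S4.1--4.4, $y$ is a cycle of length at most $N_0$, supported in a cube $Q$ interior to $Q_\infty$. With $m_s=1+\|y\|_s$, one assumes
\begin{equation}\label{hyp}|y|\leq\rho,\qquad m_{s_0}\leq\eta^{-D}.\end{equation}
The letter $C$ denotes constants which depend only on $\g$ and the chart. They are produced by the finitely many nested constructions below. Afterwards one chooses $D$, then a small $\epsilon>0$, then a large $s_0$, and finally $\eta$ small enough. Constants $C_s$ may depend on $s$, but not on $\eta$ or $y$. Write $a\lesssim b$ for $a\leq\eta^{-C\epsilon}b$.

A function is \emph{tame} if $\|f\|_s\leq C_s\eta^{-C}m_s$ for all $s$, with $C$ independent of $s$. By Moser's inequalities, tameness is preserved by smooth functions of small arguments, by products of functions of norm $\lesssim1$, and by multiplication by constants at most $\eta^{-C}$. For $s_0$ large, interpolation shows that a tame $f$ with $|f|\lesssim\eta^a$ and $a\leq4$ satisfies $\|f\|_1\lesssim\eta^a$.

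Each new cut-off function will be equal to $1$ near a cube and supported within $1/\log(1/\eta)$ of it. Such functions can be chosen tame. Only boundedly many nested cubes are needed, and they lie in the $C/\log(1/\eta)$-neighbourhood $Q'$ of $Q$. One assumes $Q'\subset Q_\infty$.

The functions $z_j=(1+ix_j)/(1-ix_j)$ embed the chart in a torus. So a tame function $g$ supported in $Q_\infty$ has a Fourier series $\sum g_kz^k$, $k\in\ZZ^n$. Let $\theta\geq1$ be the least integer such that $\sum_{|k|>\theta}|k|\,|g_k|\leq\eta$, and let $p_g=\sum_{|k|\leq\theta}g_kz^k$. Since $|g_k|\leq C_s\|g\|_s|k|^{-s}$, minimality gives
\begin{equation}\label{theta}\theta^{s-n-1}\leq C_s\eta^{-C}m_s\qquad\text{for all }s>n+1 .\end{equation}
Taking $s=s_0$ gives $\theta\lesssim1$. Then \eqref{theta} shows that the $z^k$ with $|k|\leq\theta$, the polynomial $p_g$, \emph{and their first derivatives} are tame. This is what prevents a loss of derivatives. Boundedly many functions $g$ will be approximated, and $\theta$ now denotes the largest degree used. A number is \emph{moderate} if it is at most $(\theta\log(1/\eta))^C$; it is then $\lesssim1$.

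\subsection{Calculus of symbols:}
Write $\langle X,Y\rangle$ for $\langle e^X,e^Y\rangle$. The pair $(X,Y)$ is \emph{admissible} if it is tame and
\[|X|,|Y|\lesssim\eta,\qquad|X|\,|Y|\lesssim\eta^3 .\]
A chain is \emph{tiny} if its entries are tame and of norm $\lesssim\eta^2$. A \emph{state} is a signed sum of boundedly many symbols of admissible pairs; the cycle $y$ also counts as a state. Write $x\equiv x'$ if $x$ and $x'$ are joined by a sequence of states of moderate length, in which each difference of consecutive terms is $\sim$ to a tiny chain of bounded length. The bound on the number of symbols in a state is essential.

For tame $X,Y$ of norm $\lesssim1$, put $\beta(X,Y)=\langle\rho X,\rho Y\rangle$.

\begin{lemma}\label{rules}
Modulo $\equiv$, $\beta$ is antisymmetric and biadditive, and
\begin{itemize}
\item[(i)] $\beta(X,Y)\equiv0$ if $|X|\,|Y|\lesssim\eta$,
\item[(ii)] $\beta(tX,Y)\equiv\beta(X,tY)$ for real $t$ with $|t|\lesssim1$,
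\item[(iii)] $\beta([X,Y],Z)+\beta([Y,Z],X)+\beta([Z,X],Y)\equiv0$.
\end{itemize}
\end{lemma}
\begin{proof}
The commutator of an admissible pair is tiny. So (H1) turns identities between such commutators into relations $\equiv$. Antisymmetry comes from $[a,b][b,a]=1$.

One first shows that
\begin{equation}\label{neglig}\langle X,Y\rangle\equiv0\quad\text{if }|X|\lesssim\eta,\ |Y|\lesssim\eta^2\text{ and }|X|\,|Y|\lesssim\eta^4 .\end{equation}
Put $b=e^{X/2}$, $v=e^Y$ and $v'=bvb^{-1}$. The identities
\[[b^2,v]=[b,v'][b,v],\qquad[b,v'v]=[b,v']\,[v',[b,v]]\,[b,v]\]
give $\langle X,Y\rangle\equiv\langle X/2,Y_1\rangle$, where $Y_1=\log(v'v)$. Here $Y_1-2Y$ is a smooth function of $(X,Y)$ which vanishes when $X$ or $Y$ does. Repeat this until the first entry has norm at most $\eta^2$, which takes $O(\log(1/\eta))$ steps. One has $|Y_i|\leq C2^i|Y|\lesssim\eta^2$ throughout. The inequality
\[\|Y_{i+1}\|_s\leq(2+C_s\eta^{1/2})\|Y_i\|_s+C_s\|X\|_s\]
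shows that the $Y_i$ are tame. The last symbol is a tiny chain, and \eqref{neglig} follows. It implies (i).

Let $(X,Y)$ and $(X',Y)$ be admissible. Then $e^{X+X'}=v\,e^Xe^{X'}$ with $|v|\leq C|X|\,|X'|$. Apply twice the identity
\[[aa',b]=[a,[a',b]]\,[a',b]\,[a,b].\]
The symbols of the double commutators, and $\langle v,e^Y\rangle$, fall under \eqref{neglig}. Thus $\langle X+X',Y\rangle\equiv\langle X,Y\rangle+\langle X',Y\rangle$. In particular a factor $2$ can be moved from one entry to the other.

For (ii), expand $t$ in base $2$ up to a remainder at most $\eta$, which is negligible by (i). Move the digits one after the other from the first entry to the second. Only boundedly many symbols are present at a time.

Finally let $a,b,c$ be the exponentials of $\eta X,\eta Y,\eta Z$. The Hall-Witt identity reads
\[[[a,b],bcb^{-1}]\ [[b,c],cac^{-1}]\ [[c,a],aba^{-1}]=1 .\]
One has $|\log[a,b]-\eta^2[X,Y]|\lesssim\eta^3$ and $|\log(bcb^{-1})-\eta Z|\lesssim\eta^2$. By additivity and \eqref{neglig}, the first symbol is $\equiv\langle\eta^2[X,Y],\eta Z\rangle$. Since $\eta^{1/2}$ is a power of $2$, this is $\equiv\beta([X,Y],Z)$. The two other symbols are treated alike.
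\end{proof}

\subsection{The Lie algebra computation:}
For scalar functions put $B_\alpha(f,g)=\beta(f\xi_\alpha,g\xi_\alpha)$. All functions in this paragraph are tame and of norm $\lesssim1$. Let $(a_\nu)$ and $(a^\nu)$ be dual bases of $\g$ for the Killing form. With $\chi=1$ on the supports under consideration, put
\[\ell(Z)=\sum_\nu\beta(\chi a_\nu,[a^\nu,Z]).\]

\begin{lemma}\label{kassel}
If $\kappa(\xi,\zeta)=\sum t_\alpha v_\alpha$, then
\begin{equation}\label{decomp}\beta(f\xi,g\zeta)\equiv\sum_\alpha B_\alpha(t_\alpha f,g)+\ell(fg[\xi,\zeta]).\end{equation}
Moreover, for each $\alpha$,
\begin{equation}\label{chain}B_\alpha(f,g)\equiv\sum_jB_\alpha(f\,\partial_jp_g,\chi x_j).\end{equation}
\end{lemma}
\begin{proof}
By lemma \ref{rules}, $\beta(f\xi,g\zeta)$ extends additively to $\beta(f,g;v)$ for $v\in\g\otimes\g$. Let $\mu\colon\g\otimes\g\to\g$ be the bracket. Rule (iii), applied to $\chi a$, $f\xi$ and $g\zeta$, gives
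\[\beta(f,g;a\cdot v)\equiv\beta(\chi a,fg\,\mu(v)).\]
The tensor $v=\xi\otimes\zeta-\sum t_\alpha\xi_\alpha\otimes\xi_\alpha$ lies in the kernel of $\kappa$, on which the Casimir operator is invertible. So $v=\sum a_\nu\cdot a^\nu\cdot v'$ for some $v'$. The Casimir operator is the identity on $\g$, hence $\mu(v')=\mu(v)=[\xi,\zeta]$. This proves \eqref{decomp}.

Now apply (iii) to $f\xi$, $g\zeta$ and $ka$, for three functions $f,g,k$, and use \eqref{decomp}. The terms in $\ell$ cancel. The elements $\kappa([\xi,\zeta],a)$ are cyclically symmetric and span $V$. So each $B=B_\alpha$ satisfies the Leibniz rule
\[B(f,gk)\equiv B(fg,k)+B(fk,g).\]
If $f=f\chi_0$ and $\chi_0g=0$ for a cut-off function $\chi_0$, this rule gives $B(f,g)\equiv0$. One can therefore write $B(f,q)$ for $B(f,\chi q)$ when $q$ is not compactly supported, and the rule remains true. It implies $B(f,1)\equiv0$.

Extend $B$ bilinearly to complex functions, its values being pairs of chains. For $q$ a polynomial in the $x_j$ and the $z_j^{\pm1}$, put
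\[\Delta(f,q)=B(f,q)-\sum_jB(f\,\partial_jq,x_j).\]
Then $\Delta$ satisfies the Leibniz rule, and $\Delta(f,1)\equiv\Delta(f,x_j)\equiv0$. The relations $(1\mp ix_j)z_j^{\pm1}=1\pm ix_j$ give $\Delta(f,z_j^{\pm1})\equiv0$. Removing one factor at a time, one gets $\Delta(f,z^k)\equiv0$ for $|k|\leq\theta$. Removing one monomial at a time and using (ii), one gets $\Delta(f,p_g)\equiv0$. These operations are moderate in number, use boundedly many symbols at a time, and keep all functions tame and of norm $\lesssim1$. Finally $B(f,g-p_g)\equiv0$ by (i), whence \eqref{chain}.
\end{proof}

\subsection{One step of the reduction:}
\begin{proposition}\label{step}
Under assumption \eqref{hyp}, there are cycles $w_0=w_\eta(y)$, $w_1,\dots,w_L=0$, with $L$ moderate, such that each $w_{i-1}-w_i$ is the sum of a boundary $\partial c_i$ and of boundedly many cycles $w_{\eta'}(y')$. Moreover:
\begin{itemize}
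\item[(a)] each $y'$ is a cycle of length at most $N_0$, supported in $Q'$, with $|y'|\leq\eta'^{3/2}$ and $\|y'\|_s\leq C_s\eta^{-C}m_s$;
\item[(b)] the $w_i$ and $c_i$ have bounded length and are supported in a fixed compact subset of the chart; their $\mathcal C^0$ norms are at most $\eta^{1/2}$, and their $\mathcal C^s$ norms at most $C_s\eta^{-C}m_{s+1}$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $s'=s_{\rho,\chi}$, with $\chi$ a cut-off function supported in $Q'$, and $s=s_{\rho,\chi_\infty}$. Note that $s'(\rho^2\omega)=\sum B_\alpha(\omega_{\alpha j},x_j)$.

By (H2), $y\equiv\sum\beta(X_k,Y_k)$ with $|X_k|,|Y_k|\leq C$. The commutators of the corresponding exponentials have product $1$, so $|\sum[X_k,Y_k]|\leq C\rho$. Apply lemma \ref{kassel}. The sum of the terms in $\ell$ is negligible by (i), and one obtains
\[y\equiv s'(\omega^\circ),\qquad\omega^\circ\text{ tame},\quad|\omega^\circ|\lesssim\eta^3 .\]

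\emph{The states can be made into cycles.} For a $2$-chain $x$, let $\lambda(x)$ be the sum, with multiplicities, of the logarithms of the elements in $\partial x$. It vanishes on cycles, and $|\lambda(x)|\lesssim\eta^4$ for a tiny simplex. Hence $|\lambda(x)|\lesssim\eta^4$ for every state $x$ of the sequence starting from $y$. The boundary of a state other than $y$ consists of boundedly many elements of norm $\lesssim\eta^3$. Adding a tiny chain of bounded length, one reduces it to a single element, of norm $\lesssim\eta^4$. This element is in turn the boundary of a tiny chain, by lemma \ref{comm} with $\eta^2\leq t\lesssim\eta^2$.

So there is a sequence of cycles $\hat x_i$ of bounded length from $y$ to $s'(\omega^\circ)$, with
\[\hat x_{i-1}-\hat x_i=\partial c_i+y_i,\]
where $y_i$ is a tiny \emph{cycle} of bounded length. By the proof of lemma \ref{split}, again with $\eta^2\leq t\lesssim\eta^2$, one may assume that $y_i$ is a sum of boundedly many tiny cycles $y'$ of length at most $N_0$. They satisfy (a), because $\eta'^{3/2}\geq\eta^{15/8}$ and $\epsilon$ is small.

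\emph{The form can be adjusted.} By \eqref{exact} and \eqref{homega},
\begin{equation}\label{defect}\gamma(y)-\omega^\circ-\sum\gamma(y_i)=dh^\circ,\qquad h^\circ=\sum h(c_i)-h_{\omega^\circ}.\end{equation}
The second formula shows that $h^\circ$ is tame and compactly supported. Since $|\gamma(y)|\lesssim\eta^3$ and $|\gamma(y_i)|\lesssim\eta^4$, the first one shows that $|h^\circ|\lesssim\eta^3$.

Write $h^\circ=\rho^2\sum g_\alpha v_\alpha$, and take a cut-off function $\chi_1$ equal to $1$ near its support. Then $B_\alpha(\chi_1,g_\alpha)\equiv-B_\alpha(g_\alpha,1)\equiv0$. Transforming the left hand side by \eqref{chain}, one continues the sequence up to $s'(\omega)$, where
\[\omega=\omega^\circ+\rho^2\chi_1\sum v_\alpha\,dp_{g_\alpha},\qquad|\omega-\omega^\circ-dh^\circ|\lesssim\eta^4 .\]
The new states are made into cycles as before. For the whole sequence, \eqref{defect} becomes
\[\gamma(y)-\omega-\sum\gamma(y_i)=dh,\]
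with $h$ tame and compactly supported. This time $|dh|\lesssim\eta^4$, hence $|h|\lesssim\eta^4$.

\emph{Conclusion.} Consider the cycles
\[\hat x_i-s\Big(\gamma(y)-\sum_{j\leq i}\gamma(y_j)\Big).\]
The first one is $w_\eta(y)$. By \eqref{moves}, the difference of two consecutive ones is $\sim$ to a sum of terms $y'-s(\gamma(y'))$. Each of these is changed into $w_{\eta'}(y')$ by halving the parameter $\rho$ in $s$, $O(\log(1/\eta))$ times. One inserts the corresponding intermediate cycles in the sequence.

The last cycle is $s'(\omega)-s(\omega+dh)\sim s(-dh)$. Choose $\omega_*=-2h\,dx_1/x_1$, so that $h_{\omega_*}=-h$, and put $y_*=s_{\eta^2,\chi}(\omega_*)$. This is a tiny cycle satisfying (a). By \eqref{homega}, $s(-dh)$ is changed into $w_{\eta'}(y_*)$ by $O(\log(1/\eta))$ of the moves \eqref{moves}. This ends the sequence.

All entries used are $\lesssim\eta$, except for the factors of lemma \ref{comm} needed to change $\chi$ into $\chi_\infty$, for which one takes $t=\eta^{2/3}$. The only entries which may fail to be tame come from the forms $\gamma(y)$, $\gamma(y')$ and $dh$. They involve one derivative of tame functions. This gives (b).
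\end{proof}

\subsection{Iteration:}
\begin{proposition}\label{local}
Let $K$ be a compact subset of a chart contained in a doubling set. There are $s_0$ and $\eta$ such that $[w_\eta(y)]\in\mathcal D$ for every cycle $y$ supported in $K$, of length at most $N_0$, with $|y|\leq\eta^{3/2}$ and $\|y\|_{s_0}\leq1$.
\end{proposition}
\begin{proof}
Take $Q_\infty$ containing $K$ in its interior. Put $\eta_0=\eta$ and $\eta_{j+1}=\eta_j'\leq\eta_j^{6/5}$. Apply proposition \ref{step} to $y$, then to all the cycles $y'$, and so on. Let $m_s(j)$ be the largest value of $m_s$ in generation $j$. With $C$ as in (a), choose $D=5(C+1)$. Then
\[\eta_{j+1}^D\,m_s(j+1)\leq C_s\eta_j\cdot\eta_j^D\,m_s(j).\]
So \eqref{hyp} persists if $\eta_0$ is small, and $m_s(j)=O(\eta_j^{-D})$ for \emph{every} $s$. The supports remain in $Q_\infty$ because $\sum1/\log(1/\eta_j)$ is small.

Arrange each sequence $w_0,\dots,w_L$ in a binary tree. Its root is $w_0-w_L$. A node $w_i-w_k$ with $k>i+1$ has the two children $w_i-w_l$ and $w_l-w_k$, where $l=\lfloor(i+k)/2\rfloor$. A node $w_{i-1}-w_i$ has as children the corresponding cycles $w_{\eta'}(y')$, which are the roots of the next generation. Completing by zero cycles, one obtains a tree of cycles of bounded length which satisfies \eqref{node}.

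Since $s$ is arbitrary in \eqref{theta}, the degrees in generation $j$ satisfy $\log\theta=o(\log(1/\eta_j))$. The same holds for $\log L$. As the numbers $\log(1/\eta_j)$ grow geometrically, the nodes of generation $j$ have depth $o(\log(1/\eta_j))$. By (b) and interpolation, their $\mathcal C^s$ norms are $O(\eta_j^{1/4})$ for every $s$, and so are those of the chains $c_i$. The tree is therefore rapid.
\end{proof}

\section{Doubling actions:}\label{global}
\begin{theorem}\label{main}
If the action of $\Pi$ on $M$ is doubling, then $\ker r\subset\mathcal D$, and $r$ induces an isomorphism
\[H_2(\G)_\Pi\longrightarrow(\z/P)_\Pi .\]
\end{theorem}
\begin{proof}
Cover $M$ by finitely many charts $U$, each contained in a doubling set. By \eqref{moves}, the standard cycles define homomorphisms $\bar s_U\colon\Omega^1_c(U,V)\to H/\mathcal D$. Proposition \ref{local}, applied to small standard cycles, and \eqref{homega} show that $\bar s_U(dh)=0$ for small compactly supported $h$. By additivity this holds for all of them. Together with lemma \ref{split} and \eqref{exact}, the same proposition gives
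\begin{equation}\label{formula}[y]=\bar s_U(\gamma(y))\quad\text{in }H/\mathcal D\end{equation}
for all cycles of a given length, supported in a given compact subset of $U$, which are small enough in $\mathcal C^\infty$. Applying this to the standard cycles of another chart, one sees that the $\bar s_U$ agree on overlaps. By a partition of unity they define a homomorphism $\bar s\colon\z\to H/\mathcal D$.

Next one removes the condition on supports. Use lemma \ref{comm} with $\chi=1$ and a fixed small $t$. For $\sigma=(e^X|e^Y)$ near $(1|1)$, the cycle $\bar\sigma=\sigma-T(\partial\sigma)$ is $\sim$ to the cycle of a relation $\mathcal R(X,Y)$ whose entries depend pointwise on $X$ and $Y$. Let $(\chi_k)$ be a partition of unity subordinate to the charts, and $t_k=\chi_1+\dots+\chi_k$. The entries of $\mathcal R_k=\mathcal R(t_kX,t_kY)$ and of $\mathcal R_{k-1}$ coincide outside the support of $\chi_k$.

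A commutator does not change when its entries are multiplied by central elements. Hence, by an identity valid in the free group, $\mathcal R_k\mathcal R_{k-1}^{-1}$ is a bounded product of commutators $[a,b]$, where $a$ is small and supported in the support of $\chi_k$, and $b$ is small. By lemma \ref{comm} and (H4), each $b$ may be replaced by $\exp(\chi\log b)$, with $\chi$ supported in the $k$-th chart. So $\bar\sigma$ is homologous, through small chains, to a sum of cycles to which \eqref{formula} applies. Therefore $[\bar\sigma]=\bar s(\gamma(\bar\sigma))$ for all $\sigma$ in a neighbourhood of $(1|1)$. By summation,
\begin{equation}\label{smallcycles}[z]=\bar s(\gamma(z))\end{equation}
for every cycle $z$, of any length, made of such simplices.

The classes $[\bar\sigma]$ generate $H$. Indeed, let $H_0$ be the subgroup they generate, and $E$ the quotient by $H_0$ of the universal central extension of $\G$. Lifting the commutators of lemma \ref{comm} gives a section of $E\to\G$ which is a homomorphism near $1$. Since $\G$ is simply connected, it extends to a splitting. As $E$ is perfect, $H_0=H$.

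Finally $\bar s(P)=0$. A fine triangulation of a sphere in $\G$ gives a cycle of the homogeneous bar resolution. Its image $z$ in the bar complex is thus a boundary. It is made of small simplices, and the class of $\gamma(z)$ in $\z$ is the period of the sphere. Apply \eqref{smallcycles}.

Consequently $\bar s\circ r$ is the projection $H\to H/\mathcal D$, and $\ker r\subset\mathcal D$. The last assertion follows from proposition \ref{sum} and the surjectivity of $r$.
\end{proof}

\section{Amenable orbits:}\label{amenable}
An orbit $O$ is \emph{amenable} if, for any $\psi_1,\dots,\psi_k\in\Pi$, it contains nonempty finite sets $\Phi$ for which all the ratios $\#(\psi_i\Phi\,\triangle\,\Phi)/\#\Phi$ are arbitrarily small.

\begin{theorem}\label{negative}
If $\Pi$ is countable and has an amenable orbit in $M$, then the kernel of $H_2(\G)_\Pi\to(\z/P)_\Pi$ has infinite rank.
\end{theorem}
\begin{proof}
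Let $\xi\neq0$ generate a circle in $G$. Normalise it so that $\mathrm{ad}\,\xi$ has eigenvalues $in_1,\dots,in_m$ with integers $n_j$, and embed $G$ in $GL_m(\CC)$ by means of an eigenbasis. Let $\delta\colon\CC\to\Omega^1_{\CC/\mathbb Q}$ be the universal derivation. The formula
\[(a|b)\longmapsto\mathrm{tr}\big(a^{-1}\delta a\wedge\delta b\,b^{-1}\big)\in\Lambda^2\Omega^1_{\CC/\mathbb Q}\]
defines a $2$-cocycle on $GL_m(\CC)$. Composing it with evaluation at $x\in M$ gives homomorphisms $e_x$ on $H$, with $e_{\psi x}(\psi z)=e_x(z)$. Call \emph{rank} of a $2$-form the least number of decomposable forms of which it is the sum. For a fixed $z$, the rank of $e_x(z)$ is bounded independently of $x$.

Let $O$ be the amenable orbit. By Baire's theorem, there are real functions $f_l$ on $M$, $l\geq1$, and then functions $g_l=\varphi_l\circ f_l$, such that all the numbers $e^{if_l(x)}$ and $e^{ig_l(x)}$, for $x\in O$, are algebraically independent. Their differentials are then linearly independent. Let $z_l$ be the class of $\langle f_l\xi,g_l\xi\rangle$. The form $f_l\,dg_l$ is exact, so $r(z_l)=0$ by \eqref{abelian} and (H3). Moreover
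\[e_x(z_l)=2\Big(\sum n_j^2\Big)\ \delta\log e^{if_l(x)}\wedge\delta\log e^{ig_l(x)} .\]
Suppose that a nontrivial integral combination of the $z_l$ equals $\sum(\psi_i-1)y_i$. Apply $\sum_{x\in\Phi}e_x$. On the left, the rank is at least $\#\Phi$. On the right, it is at most $C\sum\#(\psi_i^{-1}\Phi\,\triangle\,\Phi)$. This contradicts amenability.
\end{proof}

\begin{remark*}
The kernel is also nonzero for the uncountable group of all rotations of the circle. Take $f=(2-\cos x)^{-1}$ and $g=(3-\cos x)^{-1}$. Their translates have distinct complex poles, so they are linearly independent modulo constants. They all are rational in $e^{ix}$. By Ax's theorem \cite{Ax}, the translates of $e^{if}$ and $e^{ig}$ are therefore algebraically independent functions. A relation in the coinvariants involves only a countable group of rotations, and the argument above applies to a generic orbit of this group.
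\end{remark*}

\section{Loop groups and algebraic $K$-theory:}\label{appl}
\subsection{The circle:}
For $M=S^1$, integration identifies $\z$ with $V$, on which $\mathrm{Diff}_+(S^1)$ acts trivially. If $\g$ is compact and simple, then $\G$ is the loop group of the corresponding simply connected group, and $V/P=\RR/\ZZ$.

\begin{theorem}\label{circle}
For a countable subgroup $\Pi$ of $\mathrm{Diff}_+(S^1)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Pi$ preserves no probability measure on $S^1$;
\item[(ii)] $r\colon H_2(\G)_\Pi\to V/P$ is an isomorphism;
\item[(iii)] every central extension of the abstract group $\G$ by an abelian group $Z$, whose class is $\Pi$-invariant, is induced from the Kac-Moody extension by a homomorphism $V/P\to Z$.
\end{itemize}
Condition (i) implies (ii) and (iii) for uncountable $\Pi$ as well, and then
\[H_2(\G\rtimes\Pi)=H_2(\Pi)\oplus V/P .\]
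\end{theorem}
\begin{proof}
Since $\G$ is perfect, its central extensions by $Z$ are classified by $\mathrm{Hom}(H,Z)$. So (ii) and (iii) are equivalent. The Hochschild-Serre spectral sequence of the split extension gives $H_2(\G\rtimes\Pi)=H_2(\Pi)\oplus H_\Pi$.

Assume (i). There is no finite orbit, so the action is semi-conjugate to a minimal one, which has no invariant measure either. Such a minimal action is expansive: every point lies in an open arc which has arbitrarily short images (see \cite{Margulis} and \cite[\S5.2]{Ghys}). By minimality and compactness, every sufficiently short arc can be moved into any given nonempty open set. So these arcs are doubling, and their preimages under the semi-conjugacy are doubling too. Theorem \ref{main} gives (ii).

If there is an invariant probability measure, the rotation number is a homomorphism on $\Pi$, whose kernel fixes the support of the measure pointwise \cite{Ghys}. The group $\Pi$ thus acts on this support through an abelian group, and the orbits in the support are amenable. By theorem \ref{negative}, (ii) fails.
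\end{proof}

\subsection{Symbols in all degrees:}
Put $A=\mathcal C^\infty(M,\CC)$, and denote by $\{u_1,\dots,u_q\}\in K_q(A)$ the product of $q$ units.

\begin{theorem}\label{symbols}
Suppose that the action of $\Pi$ on $M$ is doubling, and let $q\geq2$. There is a unique homomorphism
\[\Omega^{q-1}(M,\CC)/d\Omega^{q-2}(M,\CC)\longrightarrow K_q(A)_\Pi\]
which sends $f_1\,df_2\wedge\dots\wedge df_q$ to $\{e^{f_1},\dots,e^{f_q}\}$.

In particular, if $M$ is connected and oriented, the value of any $\Pi$-invariant homomorphism on $\{e^{f_0},\dots,e^{f_n}\}\in K_{n+1}(A)$ depends only on the direct image $\int_Mf_0\,df_1\wedge\dots\wedge df_n$.
\end{theorem}
\begin{proof}
Take $\g=\mathfrak{sl}_3(\CC)$, so that $V=\CC$ and $\kappa$ is the trace form. The element $\{e^f,e^g\}$ is the image of the symbol of the commuting elements $\mathrm{diag}(e^f,e^{-f},1)$ and $\mathrm{diag}(e^g,1,e^{-g})$. By \eqref{abelian}, $r$ sends this symbol to the class of $f\,dg$. Theorem \ref{main} and proposition \ref{sum} then give
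\begin{equation}\label{ideal}\sum_k\{e^{f_k},e^{g_k}\}\cdot y=0\quad\text{in }K_q(A)_\Pi\end{equation}
whenever $\sum f_k\,dg_k$ is exact and $y\in K_{q-2}(A)$.

The class of $\{e^{f_1},\dots,e^{f_q}\}$ is multiadditive in the $f_i$. It is antisymmetric, hence alternating since $A$ is divisible. View the $q$-fold tensor power of $A$ over $\ZZ$ as the $(q-1)$-fold tensor power over $A$ of $A\otimes_\ZZ A$. By \eqref{ideal}, the class vanishes on the kernel of the surjection $A\otimes_\ZZ A\to\Omega^1(M,\CC)$, $f\otimes g\mapsto f\,dg$, in each factor. It therefore factors through $\Lambda_A^{q-1}\Omega^1(M,\CC)=\Omega^{q-1}(M,\CC)$. Exact forms are sums of forms $1\cdot df_2\wedge\dots\wedge df_q$, which are sent to $0$ by \eqref{ideal}.
\end{proof}

Two questions are left open. When $n\geq2$, an action may be neither doubling nor have an amenable orbit, and nothing is proved in this case. Also, theorem \ref{symbols} concerns symbols only. One may expect the whole kernel of Karoubi's multiplicative character to disappear in $K_q(A)_\Pi$ for a doubling action, but the tree of section \ref{tree} would have to be replaced by a higher dimensional object.

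\end{document}
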